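# Degrees-of-Freedom Limits for Over-the-Air Computation in Multi-Receiver MIMO Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over-the-air computation lets a receiver obtain the sum of many sources at the cost of one transmission. When several receivers demand the same sum, the transmitters cannot equalize all links at once. The resulting loss in degrees of freedom (DoF) has been known only for two transmitters and two receivers. In this paper, the computation DoF are determined for any numbers of transmitters, receivers and antennas, for almost all constant or independently varying channels. They equal the value of a finite linear program that depends only on the antenna numbers. With $K$ transmitters and $J$ receivers having one antenna each, this value is $D/(2D-1)$, where $D=\min\{K,J\}$. The optimal scheme is based on layered transmission, real interference alignment and successive cancellation. The converse holds for arbitrary nonlinear codes.

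## I. Introduction

Data fusion and distributed learning often require only the sum of the data held by many devices. A multiple-access channel can form this sum by superposition [1]: each device inverts its own link, and one sum is delivered per channel use. This method fails when several nodes need the same sum, since a precoder that equalizes the links to one receiver leaves the links to the others unequal.

In this paper, we study a Gaussian network in which all receivers demand the sum of all sources. We determine how many sums per channel use can be delivered with noise-limited accuracy at high signal-to-noise ratio (SNR).

**Related Work:** Sum multicasting was studied for linear deterministic networks by Suh, Goela and Gastpar [2]. They solved the symmetric $2\times2$ network. For the symmetric $K\times K$ network, their lower and upper bounds feature the fractions $1/2$ and $K/(2K-1)$ of the signal levels, respectively. The closest work is that of Dong, Sun and Jafar [3], who defined the computation DoF for Gaussian networks. For two transmitters with $M_1,M_2$ antennas and two receivers with $N_1,N_2$ antennas, they obtained the value

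$$\min\Big\{M_1,M_2,N_1,N_2,\tfrac13\max\{M_1+M_2,\,N_1+N_2\}\Big\}.\tag{1}$$

To our knowledge, no characterization was available for larger multi-receiver networks. Different problems arise when each receiver wants the sum of its own cell [4], or when the receivers may choose which combinations to decode [5].

Our starting point is the scheme of Karasik, Simeone and Shamai [6] for the X-channel with receiver cooperation. It is designed on a deterministic model in which a link shifts a stack of layers. It is then carried to the Gaussian channel by real interference alignment [7], so that the receivers decode sums of layers and finish by successive cancellation. We keep this architecture and replace the shift by a rational filter acting across the layers. No receiver cooperation is used.

**Main Contributions:** First, in Sec. III, we present a layered scheme that achieves $D/(2D-1)$ computation DoF with single-antenna nodes. Second, in Sec. IV, we characterize the computation DoF for all numbers of nodes and antennas. The characterization shows that the single-antenna scheme is optimal, and that bounds of the type (1) are not tight in general.

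## II. System Model

We consider $K\ge2$ transmitters and $J\ge1$ receivers. Transmitter $k\in[K]\triangleq\{1,\dots,K\}$ has $M_k$ antennas, and receiver $j\in[J]$ has $N_j$ antennas. At time $t$, receiver $j$ observes

$$\mathbf y_j(t)=\sum_{k=1}^K\mathbf H_{jk}(t)\mathbf x_k(t)+\mathbf z_j(t),\tag{2}$$

where the noise entries are independent and identically distributed (i.i.d.) as $\mathcal{CN}(0,1)$. We write $\mathbf H_j=[\mathbf H_{j1},\dots,\mathbf H_{jK}]$, and $\mathbf H$ for the full channel matrix. The matrix $\mathbf H$ has a probability density. It is either constant or drawn independently at each time, and the realization is known to all nodes.

### A. Encoding and Estimation

An $(L,n)$ code consists of the following policies.

*1) Encoding Policy:* Transmitter $k$ holds a source $\mathbf s_k\in\mathbb C^L$, with all source entries i.i.d. $\mathcal{CN}(0,1)$. It maps $\mathbf s_k$ to inputs $\mathbf x_k(1),\dots,\mathbf x_k(n)$ satisfying $\sum_t\mathbb E\|\mathbf x_k(t)\|^2\le nP$.

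*2) Estimation Policy:* Receiver $j$ maps its $n$ outputs to an estimate $\hat{\mathbf s}_j$ of the sum $\mathbf s\triangleq\sum_k\mathbf s_k$.

### B. Performance Metric

We use the metric of [3]. A pair $(L,n)$ is feasible for a channel realization if there are $(L,n)$ codes, indexed by $P$, such that

$$\max_j\,\mathbb E\|\hat{\mathbf s}_j-\mathbf s\|^2=O(1/P)\quad\text{as }P\to\infty.\tag{3}$$

The computation DoF $d^*$ is the supremum of $L/n$ over all feasible pairs.

## III. The Single-Antenna Network

This section treats single-antenna nodes. It also develops the conversion from a deterministic model to the Gaussian channel, which is needed again in Sec. IV.

**Proposition 1.** *Let $M_k=N_j=1$ for all $k,j$, and let $D=\min\{K,J\}$. Then, almost surely,*

$$d^*\ge\frac{D}{2D-1}.\tag{4}$$

For comparison, serving one receiver at a time achieves $1/J$, and sending one source at a time achieves $1/K$. Both vanish as the network grows, whereas (4) always exceeds $1/2$. Moreover, with two transmitters, the value $2/3$ found in [3] for two receivers is retained for any number of receivers.

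### A. The Deterministic Approach

Represent a stack of layers by a polynomial in an indeterminate $\theta$. The shift in [6] is then multiplication by $\theta$. We let each link multiply by a rational function of $\theta$, whose coefficients depend on a finite list $c$ of further indeterminates.

**Definition 1.** A $(D,T)$ *layered code* consists of $N_j\times M_k$ matrices $G_{jk}$ over $\mathbb Q(c,\theta)$, together with $M_k\times D$ encoders $\Phi_k$ and nonsingular $N_j\times N_j$ filters $\Gamma_j$ over $\mathbb Q(c)[\theta]$. For all $w_1,\dots,w_K\in\mathbb Q(c)^D$, the outputs $y_j=\sum_kG_{jk}\Phi_kw_k$ must satisfy:

- **(L1)** The entries of $\Gamma_jy_j$ are polynomials in $\theta$ of degree less than $T$.
- **(L2)** For each $j$, $y_j=0$ implies $\sum_kw_k=0$.

The model must also represent generic channels:

- **(L3)** The rational map $(c,\theta,\{R_j\},\{F_k\})\mapsto\mathbf H$ given by $\mathbf H_{jk}=R_jG_{jk}(c,\theta)F_k$, with square complex matrices $R_j,F_k$, is dominant. That is, its image lies in no proper algebraic subset.

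In words, each receive antenna carries $T$ layers, and the layers at each receiver determine $D$ sums.

For single-antenna nodes, set $D=\min\{K,J\}$ and

$$G_{jk}=\sum_{i=1}^D\frac{C_{ji}B_{ik}}{\theta-i},\tag{5}$$

where $c$ collects all $C_{ji}$ and $B_{ik}$. Every $J\times K$ matrix is a sum of $D$ matrices of rank at most one, so (L3) holds.

Transmitter $k$ sends the polynomial $x_k(\theta)$ of degree less than $D$ that satisfies $x_k(i)=w_{k,i}/B_{ik}$ for $i\in[D]$. A partial fraction expansion gives

$$y_j=g_j(\theta)+\sum_{i=1}^D\frac{C_{ji}}{\theta-i}\sum_{k=1}^Kw_{k,i},\tag{6}$$

where $g_j$ is a polynomial of degree at most $D-2$. With $\Gamma_j=\prod_{i}(\theta-i)$, condition (L1) holds for $T=2D-1$.

The receiver divides $\Gamma_jy_j$ by $\Gamma_j$, which amounts to successive cancellation from the top layer downward. The quotient is the interference $g_j$. The remainder, evaluated at $\theta=i$, is a known nonzero multiple of $\sum_kw_{k,i}$. Hence (L2) holds, and we have a $(D,2D-1)$ layered code.

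Related uses of partial fractions and of polynomial products appear in cross-subspace alignment [8] and in coded matrix multiplication [9]. Here the rational structure is placed in the channel itself.

### B. Real Interference Alignment for Layered Codes

**Lemma 1.** *If a $(D,T)$ layered code exists, then $d^*\ge D/T$ almost surely.*

By (L3), the nodes can agree on complex values of $c$ and $\theta$ for which the model equals the actual channel, up to changes of basis. Each layer is then split into sublayers indexed by monomials in $c$, as in [5], [7], [10]. Multiplication by a coefficient of the model only displaces these sublayers, at a vanishing relative cost. The proof is in Appendix A. Proposition 1 follows by applying Lemma 1 to the code above.

## IV. Computation DoF

We now allow arbitrary antenna numbers. The result is stated in terms of subspace arrangements for a single channel use.

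**Definition 2.** A *configuration* $\mathcal C$ for $\mathbf H$ consists of subspaces $V_k\subseteq\mathbb C^{M_k}$, $Z\subseteq V\triangleq\bigoplus_kV_k$ and $I_j\subseteq\mathbb C^{N_j}$ such that $\mathbf H_jZ\subseteq I_j$ for all $j$. Its *profile* is $(u_1,\dots,u_K;\,v_1,\dots,v_J;\,r)$, where

$$u_k=\dim V_k,\qquad v_j=N_j-\dim I_j,\qquad r=\dim V-\dim Z.\tag{7}$$

There are finitely many profiles. Appendix B shows that the set of profiles is the same for almost all $\mathbf H$. Let $\mathcal P$ be the convex hull of this set.

**Theorem 1.** *For any numbers of transmitters, receivers and antennas, and for both constant and i.i.d. channels, almost surely*

$$d^*=\max\{d:\ (d,\dots,d;\ d,\dots,d;\ d)\in\mathcal P\}.\tag{8}$$

We discuss the result before outlining its proof. A linear scheme that computes $d$ sums in one channel use gives a configuration with profile $(d,\dots,d)$. There, $V_k$ is the range of the precoder, $Z$ is the set of inputs whose sources sum to zero, and $I_j$ is the kernel of the combiner. Theorem 1 says that these dimension counts need only hold on average. This goes beyond time-sharing, since the configurations being averaged may individually compute nothing.

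The right-hand side of (8) is a rational number that depends only on the antenna numbers. Configurations are the subrepresentations of a star-shaped quiver, so the generic profiles can be listed by Schofield's recursion [11]. In the terminology of [12], $\mathcal P$ is an affine image of a Harder–Narasimhan polytope. Many cases have a closed form.

**Corollary 1.** *Let $M_k=M$ and $N_j=N$ for all $k,j$. Put $\rho=\min\{KM,JN\}$ and $f(x)=(1/M+1/N-1/x)^{-1}$. Almost surely:*

1. *If $\rho\ge\max\{M,N\}$, then $d^*\ge f(\rho)$.*
2. *If $\rho'\le\rho$ is a positive common multiple of $M$ and $N$, then $d^*\le f(\rho')$.*

*Hence $d^*=f(\rho)$ whenever $M$ and $N$ divide $\rho$, and $d^*\to MN/(M+N)$ as $K,J\to\infty$. For $M=N$,*

$$d^*=\frac{M\min\{K,J\}}{2\min\{K,J\}-1}.\tag{9}$$

*Proof.* Taking all subspaces full gives the profile $(M;0;0)$, where a single entry stands for a constant block. Taking all subspaces zero gives $(0;N;0)$. Taking $V$ full, $Z=\ker\mathbf H$ and $I_j=0$ gives $(M;N;\rho)$. For $d=f(\rho)$, the weights $1-d/N$, $1-d/M$ and $d/\rho$ are nonnegative, sum to one, and produce $(d;d;d)$. This proves the first claim.

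For the second, select $\rho'/M$ transmitters and $\rho'/N$ receivers. The channel between them is almost surely invertible. In any configuration, the vectors of $Z$ supported on the selected transmitters form a space of dimension at least $\sum u_k-r$. This space is mapped injectively into the direct sum of the selected $I_j$. Thus $\sum u_k+\sum v_j-r\le\rho'$, with sums over the selected nodes. At the point $(d;d;d)$, this reads $d\le f(\rho')$. ∎

By (9), Proposition 1 is optimal. The fraction $K/(2K-1)$, which appears as an upper bound in [2], is therefore the exact value for the generic single-antenna $K\times K$ Gaussian network.

The natural extension of (1) bounds $d^*$ by every antenna number and by

$$\frac{\max\{\sum_{k\in\mathcal K}M_k,\ \sum_{j\in\mathcal J}N_j\}}{|\mathcal K|+|\mathcal J|-1}$$

for all nonempty sets $\mathcal K$ of transmitters and $\mathcal J$ of receivers. This extension is not tight. For $K=J=3$, $M=1$ and $N=2$, it gives $1$. However, the three lines $\ker\mathbf H_j$ are almost surely independent, so $\sum_j\dim(Z\cap\ker\mathbf H_j)\le\dim Z$. It follows that $2\dim Z\le\sum_j\dim I_j$ in every configuration. At $(d;d;d)$, this gives $4d\le6-3d$. Together with Corollary 1, we obtain $d^*=6/7$.

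*Achievability:* The optimal point in (8) is written as an average of $T$ nested configurations. Their quotient spaces $V/Z$ together form the state space of a filter $E+C(\theta I-A)^{-1}B$ that reproduces the channel. Nesting fixes a zero pattern for $(A,B,C,E)$, and the other entries are left free. We show that each transmitter alone can then control the whole state, and that each receiver alone can observe it. The state equals the sum of the transmitted vectors, so the construction is a layered code. The details are in Appendix B.

*Converse:* Any code defines a submodular function on subspaces of the input space, through the entropies of quantized linear images of the inputs given a noisy version of the sum. Minimizing this function with a variable penalty on dimension produces configurations whose average profile is determined by those entropies. Three information inequalities then give (8). The details are in Appendix C.

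*Remark:* For i.i.d. channels, the scheme is linear in the sources. For constant channels, it quantizes them, and each filtered antenna output is decoded separately.

## V. Conclusions

The computation DoF of multi-receiver Gaussian networks were determined for arbitrary numbers of nodes and antennas. Additional receivers have a bounded cost: with equal antenna numbers, more than half of the single-receiver DoF always remain. The scheme extends the layered alignment of [6] from a shift to a general filter across layers. The result concerns generic channels at high SNR. It does not close the gap in [2], whose finite-field network has a fixed, non-generic structure. Finite-SNR performance, imperfect channel knowledge and receivers that demand different functions remain open.

## Appendix A: Proof of Lemma 1

We use two facts. The first is the following.

*If $f$ is a dominant rational map between complex affine spaces and $\mathcal N$ is a null set, then almost every point has a preimage outside $\mathcal N$.*

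Indeed, $f$ is a submersion on a nonempty Zariski-open set, whose image has full measure. Cover this set by countably many charts in which $f$ is a coordinate projection, and apply Fubini's theorem in each chart.

The second fact is due to Kleinbock [13, Theorem 1.1].

*Let $f_1,\dots,f_m$ be holomorphic on $\mathbb C^s$, with $1,f_1,\dots,f_m$ linearly independent over $\mathbb R$. For almost every $z$ and every $\epsilon>0$, only finitely many integer vectors $(q_0,q)$ with $q\ne0$ satisfy*

$$\Big|q_0+\sum_iq_if_i(z)\Big|\le\|q\|_\infty^{-(m-1)/2-\epsilon}.$$

Multiply all $\Phi_k$ by one common denominator, and each $\Gamma_j$ by another. We may then assume that $\Phi_k$, $\Gamma_j$ and $\Gamma_jG_{jk}\Phi_k$ have entries in $\mathbb Z[c,\theta]$. Let $\nu_0$ bound their degrees in $c$, and let $\mathcal M_\nu$ be the set of monomials in $c$ of degree at most $\nu$.

Take each entry of $w_k$ to be a linear combination of $\mathcal M_\nu$, and call its coefficients *symbols*. Each transmitter has $L=D|\mathcal M_\nu|$ symbols. By (L1), each entry of $\Gamma_jy_j$ is a combination of the $\Omega=T|\mathcal M_{\nu+\nu_0}|$ monomials $\theta^i\mu$, with $0\le i<T$ and $\mu\in\mathcal M_{\nu+\nu_0}$. The coefficients are fixed integer linear forms in the symbols. By (L2) and the nonsingularity of $\Gamma_j$, they determine the $L$ symbol-wise sums through a fixed linear map. Also,

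$$\Omega\to\infty\quad\text{and}\quad L/\Omega\to D/T\qquad\text{as }\nu\to\infty,\tag{10}$$

where we adjoin an unused indeterminate if $c$ is empty.

Suppose that $\mathbf H_{jk}=R_jG_{jk}(c,\theta)F_k$ for complex values of $c,\theta$ and invertible $R_j,F_k$. Transmitter $k$ sends $\eta F_k^{-1}\Phi_k(c,\theta)w_k(c)$, where $\eta$ is a common gain. Receiver $j$ forms

$$\Gamma_j(c,\theta)R_j^{-1}\mathbf y_j=\eta\,(\Gamma_jy_j)(c,\theta)+\tilde{\mathbf z}_j,\tag{11}$$

where the covariance of the Gaussian noise $\tilde{\mathbf z}_j$ does not depend on $P$.

*1) I.i.d. channels:* Use the source entries as symbols, and send the same symbols in $n=\Omega$ channel uses, with parameters $(c(t),\theta(t))$. The $\Omega\times\Omega$ matrix of the monomials evaluated at these points has a determinant that is a nonzero polynomial. Apply the first fact to $\Omega$ copies of the map in (L3). Almost surely, the parameters can be chosen so that this determinant is nonzero.

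Take $\eta$ to be a sufficiently small constant times $\sqrt P$. Inverting the monomial matrix recovers all coefficients, and hence all sums, with mean squared error $O(1/P)$. Thus $(L,\Omega)$ is feasible.

*2) Constant channels:* Almost everywhere, no nonzero integer polynomial vanishes at $(c,\theta)$. Combine this with the two facts, taking $m=\Omega-1$ and $\epsilon=1/4$. For almost every $\mathbf H$, the parameters can be chosen so that every nonzero integer combination of the $\Omega$ monomials, with coefficient vector $q$, has modulus at least

$$\kappa\|q\|_\infty^{-(\Omega-2)/2-1/4}$$

for some $\kappa>0$.

Take symbols in $\{0,\dots,Q-1\}$, with $Q=\lfloor P^{1/(\Omega+1)}\rfloor$. Let $\eta$ be a sufficiently small constant times $\sqrt P/Q$, so that the power constraint holds. All coefficients in (11) are integers of size $O(Q)$. Distinct coefficient vectors therefore give points at distance at least a constant times

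$$\sqrt P\,Q^{-\Omega/2-1/4}\ \ge\ P^{1/(4\Omega+4)}.$$

Minimum-distance decoding of each entry of (11) thus delivers $L$ integer sums per channel use, with an error probability that decays faster than every power of $P$.

Now clip the real and imaginary parts of each source entry to $[-\log P,\log P]$, and round them to multiples of $P^{-1/2}$. After adding a fixed offset, each part is described by a nonnegative integer of size $O(\sqrt P\log P)$. For large $P$, this integer has at most $\lceil\Omega/2\rceil+1$ digits in base $Q$. Hence $\Omega+3$ channel uses carry all digits of $L$ complex entries.

The digit-wise integer sums determine the sum of the quantized sources. The receivers limit their estimates to the possible range, which has size $O(\log P)$. Rounding contributes $O(1/P)$ to the mean squared error, while clipping and decoding errors contribute $o(1/P)$. Thus $(L,\Omega+3)$ is feasible.

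In both cases, the lemma follows from (10). ∎

## Appendix B: Achievability in Theorem 1

Let $d$ be the right-hand side of (8). It is rational, and we may assume $d>0$. By Lemma 1, it suffices to construct a layered code with $D/T=d$. We write $x^+=\max\{x,0\}$.

### 1) Regular configurations

Call a configuration *regular* if, for all $k$ and $j$,

$$\dim(Z\cap V_k)=(u_k-r)^+,\qquad \operatorname{codim}(I_j+\mathbf H_jV)=(v_j-r)^+.\tag{12}$$

These conditions say that the induced maps $V_k\to V/Z$ and $V/Z\to\mathbb C^{N_j}/I_j$ have maximal rank.

Fix a profile. The pairs $(\mathbf H,\mathcal C)$ with this profile form an irreducible variety. To see this, choose $V_k$ and $I_j$ in Grassmannians, then $Z$ in a Grassmannian of $V$, and finally $\mathbf H$ in the linear space defined by $\mathbf H_jZ\subseteq I_j$, whose dimension is constant.

Regularity is a Zariski-open condition on this variety. It is nonempty because $Z$ can be in general position in $V$, and the maps $V/Z\to\mathbb C^{N_j}/I_j$ can be prescribed freely. Regular pairs are therefore dense.

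If the projection of the variety to $\mathbf H$ is not dominant, the profile occurs only on a null set. Otherwise, the image of the regular pairs is dense and constructible, so it has full measure. Hence almost all $\mathbf H$ have the same set of profiles, and admit a regular configuration for each of them. Fix such an $\mathbf H$.

### 2) A nested family

Componentwise intersections and sums of configurations are configurations. The profiles of $\mathcal C\cap\mathcal C'$ and $\mathcal C+\mathcal C'$ add up to the sum of the profiles of $\mathcal C$ and $\mathcal C'$.

Let $|\mathcal C|$ be the total dimension of all subspaces in $\mathcal C$, which is an affine function of the profile. Among the distributions on profiles with mean $(d,\dots,d)$, choose one that maximizes the mean of $|\mathcal C|^2$. This is a linear program with rational data, so the weights can be taken rational. The choice does not depend on $\mathbf H$.

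Any two configurations $\mathcal C,\mathcal C'$ whose profiles have positive weight are nested. Otherwise, $|\mathcal C\cap\mathcal C'|<\min\{|\mathcal C|,|\mathcal C'|\}$. Moving equal weight from their profiles to those of the intersection and the sum would then preserve the mean and strictly increase the objective.

Choosing regular representatives and clearing denominators, we obtain regular configurations $\mathcal C(1)\supseteq\dots\supseteq\mathcal C(T)$ with

$$\sum_{\ell=1}^Tu_k(\ell)=\sum_{\ell=1}^Tv_j(\ell)=\sum_{\ell=1}^Tr(\ell)=D\triangleq Td.\tag{13}$$

By (12) and nesting,

$$(u_k(\ell)-r(\ell))^+\ \text{is nonincreasing in }\ell,\qquad (v_j(\ell)-r(\ell))^+\ \text{is nondecreasing in }\ell.\tag{14}$$

Choose a basis at each node such that every subspace in the chain at that node is spanned by basis vectors. For a transmit basis vector $a$ at transmitter $k$, let $\alpha_a$ count the $\ell$ for which it lies in $V_k(\ell)$. For a receive basis vector $b$ at receiver $j$, let $\beta_b$ count the $\ell$ for which it lies outside $I_j(\ell)$. We write $a\in k$ and $b\in j$ to indicate the node. By (13),

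$$\sum_{a\in k}\alpha_a=\sum_{b\in j}\beta_b=D.$$

### 3) The channel model

Introduce $D$ state coordinates, called *cells*. Give each cell $i$ a level $\lambda_i\in[T]$, with $r(\ell)$ cells at level $\ell$. Define

$$G=E+C(\theta I-A)^{-1}B,\tag{15}$$

where $A$ is $D\times D$. The following entries are independent indeterminates, which form $c$:

$$\begin{aligned}
&B_{ia}\ \text{ if }\lambda_i\ge\alpha_a, &\qquad& A_{ii'}\ \text{ if }\lambda_i\ge\lambda_{i'}-1,\\
&C_{bi}\ \text{ if }\lambda_i\le T+1-\beta_b, && E_{ba}\ \text{ if }\alpha_a+\beta_b\le T.
\end{aligned}\tag{16}$$

All other entries are zero. Let $B_a$ be column $a$ of $B$, and $C_b$ row $b$ of $C$. Since $A$ lowers the level by at most one,

$$C_bA^lB_a=0\qquad\text{unless}\qquad l\ge\alpha_a+\beta_b-T-1.\tag{17}$$

To verify (L3), we realize $\mathbf H$ in this model, in the manner of the state-space description of time-varying systems [14]. Identify the cells at level $\ell$ with a basis of $W_\ell=V(\ell)/Z(\ell)$, and make the following choices.

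- The matrix $A$ acts as the natural map $W_\ell\to W_{\ell-1}$, and as zero on $W_1$.
- The vector $B_a$ is the class of basis vector $a$ in $W_{\alpha_a}$, or zero if $\alpha_a=0$.
- For $b\in j$ and $\ell=T+1-\beta_b$, the row $C_b$ acts on $W_\ell$ by taking coordinate $b$ of $\mathbf H_jx$. This is well defined because that coordinate vanishes on $I_j(\ell)\supseteq\mathbf H_jZ(\ell)$. The row is zero on all other levels, and is identically zero if $\beta_b=0$.
- When $\alpha_a+\beta_b\le T$, the entry $E_{ba}$ is entry $(b,a)$ of $\mathbf H$ in the chosen bases.

These values respect (16), and $A$ is nilpotent. At $\theta=1$, we have $G_{ba}=E_{ba}+\sum_{l\ge0}C_bA^lB_a$. If $\alpha_a+\beta_b\le T$, the sum vanishes. Otherwise, only the term $l=\alpha_a+\beta_b-T-1$ remains, and it equals entry $(b,a)$ of $\mathbf H$.

Thus almost every $\mathbf H$ is represented, up to changes of basis, by the same model (15). This proves (L3).

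### 4) Control and observation of the state

**Lemma 2.** *Let $T\ge\alpha_1\ge\alpha_2\ge\dots\ge0$ be integers with sum $D$, and put $u(\ell)=|\{a:\alpha_a\ge\ell\}|$. Suppose that $h(\ell)\triangleq(u(\ell)-r(\ell))^+$ is nonincreasing. Then the $D$ cells can be partitioned into ordered lists of lengths $\alpha_a$ such that each nonempty list $a$ starts at a level of at least $\alpha_a$, and the level never drops by more than one along a list.*

*Proof.* Let $h_a=|\{\ell:h(\ell)\ge a\}|$. Then $h(\ell)\ge a$ exactly when $\ell\le h_a$, and $u(\ell)\ge a$ exactly when $\ell\le\alpha_a$. Since $h\le u$, we have $h_a\le\alpha_a$.

Begin list $a$ with one cell from each of the levels $\alpha_a,\alpha_a-1,\dots,h_a+1$. This uses $u(\ell)-h(\ell)=\min\{u(\ell),r(\ell)\}$ cells at level $\ell$, so enough cells are available.

Exactly $\sum_ah_a$ cells remain. Each lies at a level with $r(\ell)>u(\ell)$, and hence with $\ell>h_1$. Append $h_a$ of these cells to list $a$, in nondecreasing order of level. They all have level at least $h_a+1$, so both requirements hold, including when the initial part of the list is empty. ∎

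Consider the $D\times D$ matrices $\mathsf K_k$ and $\mathsf O_j$ defined as follows:

$$\begin{aligned}
\mathsf K_k&\ \text{ has columns }A^iB_a,\quad a\in k,\ 0\le i<\alpha_a,\\
\mathsf O_j&\ \text{ has rows }C_bA^i,\quad b\in j,\ 0\le i<\beta_b.
\end{aligned}\tag{18}$$

Fix $k$. By (14), Lemma 2 applies to the $\alpha_a$ with $a\in k$. Set $B_a$ to the unit vector of the first cell in list $a$. Let $A$ send each cell to its successor in its list, and the last cells to zero. This choice respects (16) and makes $\mathsf K_k$ a permutation matrix. Therefore $\det\mathsf K_k$ is a nonzero polynomial in $c$.

For $\mathsf O_j$, transpose $A$ and $C$ and replace each level $\lambda$ by $T+1-\lambda$. The constraints on $(A,C)$ become those on $(A,B)$, with $\beta$ in place of $\alpha$. Moreover,

$$|\{b\in j:\beta_b\ge\ell\}|=v_j(T+1-\ell).$$

The second part of (14) and Lemma 2 now show that $\det\mathsf O_j\ne0$. Hence all matrices in (18) are invertible over $\mathbb Q(c)$.

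### 5) The code

Transmitter $k$ computes $\xi=\mathsf K_k^{-1}w_k$ and sends $\sum_{i<\alpha_a}\xi_{a,i}\theta^i$ on coordinate $a$. This defines $\Phi_k$. We use the identity

$$\theta^i(\theta I-A)^{-1}=(\theta I-A)^{-1}A^i+\sum_{l=0}^{i-1}\theta^{i-1-l}A^l.$$

With $w=\sum_kw_k$, coordinate $b$ of the output is

$$y_b=g_b(\theta)+C_b(\theta I-A)^{-1}w,\qquad \deg g_b<T-\beta_b,\tag{19}$$

where $g_b$ is a polynomial in $\theta$. To check its degree, note that a term involving $E_{ba}$ has degree less than $\alpha_a\le T-\beta_b$. Any other term has degree $i-1-l$ with $i\le\alpha_a-1$, which is at most $T-\beta_b-1$ by (17).

Expand (19) at $\theta=\infty$. The coefficient of $\theta^{-i-1}$ is $C_bA^iw$. Thus $y_j=0$ implies $\mathsf O_jw=0$, and so $w=0$. This proves (L2).

The filters are obtained as in a matrix fraction description [15]. For $b\in j$, express $C_bA^{\beta_b}$ in terms of the rows of $\mathsf O_j$. This gives polynomials $\gamma_{bb'}(\theta)$, $b'\in j$, with

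$$\sum_{b'\in j}C_{b'}\gamma_{bb'}(A)=0,\qquad \deg\big(\gamma_{bb'}-\delta_{bb'}\theta^{\beta_b}\big)<\beta_{b'},\tag{20}$$

where $\delta_{bb'}$ is the Kronecker symbol. Let $\Gamma_j=(\gamma_{bb'})$. Its determinant is monic of degree $D$, so it is nonsingular.

By (19) and (20), entry $b$ of $\Gamma_jy_j$ equals

$$\sum_{b'\in j}\gamma_{bb'}(\theta)g_{b'}(\theta)+\sum_{b'\in j}C_{b'}\big(\gamma_{bb'}(\theta)I-\gamma_{bb'}(A)\big)(\theta I-A)^{-1}w.$$

Since $\deg\gamma_{bb'}\le\beta_{b'}\le T$, both sums are polynomials of degree less than $T$. This proves (L1), and Lemma 1 gives $d^*\ge D/T=d$. ∎

## Appendix C: Converse in Theorem 1

Fix a realization in which every $\mathbf H(t)$ has the generic set of profiles, and let $(L,n)$ be feasible. All $O(1)$ terms below are bounded as $P\to\infty$. The argument is in the spirit of the subspace criteria for Brascamp–Lieb inequalities [16], but uses no result from that theory.

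### 1) An entropy function on subspaces

Let $\mathbf X$ stack the inputs of all transmitters over the $n$ channel uses. Put $\tilde{\mathbf s}=\mathbf s+P^{-1/2}\mathbf e$, where $\mathbf e\sim\mathcal{CN}(0,I_L)$ is independent of all other variables. Let $\lfloor\cdot\rfloor$ act on all real and imaginary parts. For fixed matrices $\Lambda,\Lambda'$, we have

$$H(\lfloor\Lambda\mathbf X\rfloor)\le(\text{number of rows of }\Lambda)\log P+O(1),\tag{21}$$

$$H\big(\lfloor\Lambda\mathbf X\rfloor\,\big|\,\lfloor\Lambda'\mathbf X\rfloor\big)=O(1)\qquad\text{if }\ker\Lambda'\subseteq\ker\Lambda.\tag{22}$$

The first bound follows from the power constraint. For the second, write $\Lambda=\Lambda''\Lambda'$. Then $\lfloor\Lambda\mathbf X\rfloor$ lies within a bounded distance of $\Lambda''\lfloor\Lambda'\mathbf X\rfloor$.

For a subspace $U$ of the $n$-letter input space, choose $\Lambda_U$ with kernel $U$, and define

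$$\psi(U)=\lim_{P\to\infty}\frac{H(\lfloor\Lambda_U\mathbf X\rfloor\mid\tilde{\mathbf s})}{\log P}.\tag{23}$$

The limit is taken along one fixed nonprincipal ultrafilter on the integers, so that it exists for all $U$ simultaneously. By (22), it does not depend on the choice of $\Lambda_U$. The function $\psi$ is nonnegative, vanishes on the full space, and satisfies

$$0\le\psi(U)-\psi(U')\le\dim U'-\dim U\qquad\text{for }U\subseteq U',\tag{24}$$

$$\psi(U\cap U')+\psi(U+U')\le\psi(U)+\psi(U').\tag{25}$$

For (24), obtain $\Lambda_U$ by appending $\dim U'-\dim U$ rows to $\Lambda_{U'}$, and use (21).

For (25), let $q,q',q_0$ be the quantized images associated with $U$, $U'$ and $U+U'$. The pair $(q,q')$ corresponds to the kernel $U\cap U'$. By submodularity of entropy and (22),

$$\begin{aligned}
H(q,q'|\tilde{\mathbf s})+H(q_0|\tilde{\mathbf s})&\le H(q,q_0|\tilde{\mathbf s})+H(q',q_0|\tilde{\mathbf s})\\
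&=H(q|\tilde{\mathbf s})+H(q'|\tilde{\mathbf s})+O(1).
\end{aligned}$$

### 2) From entropies to configurations

Call a subspace *separable* if it is a direct sum of one subspace for each channel use. Sums and intersections of separable subspaces are separable. We need the separable subspaces

$$U_k=\{\mathbf x:\mathbf x_k(t)=0\ \forall t\},\qquad U^j=\{\mathbf x:\mathbf H_j(t)\mathbf x(t)=0\ \forall t\}.$$

We claim that

$$\Big(\{\psi(U_k)\}_k;\ \{nN_j-\psi(U^j)\}_j;\ \sum_k\psi(U_k)-\psi(0)\Big)\in n\mathcal P.\tag{26}$$

For separable $U$, define

$$\phi_U(\tau)=\inf\{\psi(U')+\tau\dim(U'/U):\ U'\supseteq U\text{ separable}\}.$$

Grouping the $U'$ by dimension shows that $\phi_U$ is a minimum of finitely many affine functions. By (24), $\phi_U(0)=0$ and $\phi_U(1)=\psi(U)$, so that

$$\psi(U)=\int_0^1\phi_U'(\tau)\,d\tau.\tag{27}$$

Fix $\tau\in(0,1)$ at which $\phi_U$ is differentiable for every $U\in\{0,U_1,\dots,U_K,U^1,\dots,U^J\}$. For sufficiently small $\epsilon>0$, every $U'$ that attains one of these infima to within $2\epsilon$ satisfies $\dim(U'/U)=\phi_U'(\tau)$.

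Let $Z$ be an $\epsilon$-minimizer for $\phi_0(\tau)$, and $U'$ an $\epsilon$-minimizer for $\phi_U(\tau)$. By (25), the function $\chi(\cdot)=\psi(\cdot)+\tau\dim(\cdot)$ is submodular. Since $Z+U'$ contains $U$, we have $\chi(Z+U')\ge\chi(U')-\epsilon$. Therefore

$$\chi(Z\cap U')\le\chi(Z)+\chi(U')-\chi(Z+U')\le\phi_0(\tau)+2\epsilon.$$

Hence $Z\cap U'$ and $Z$ have the same dimension, which means that $Z\subseteq U'$.

For $U=U_k$, let $V_k(t)$ be the projection of $U'$ onto the input of transmitter $k$ at time $t$. For $U=U^j$, let $I_j(t)$ be the image under $\mathbf H_j(t)$ of the time-$t$ component of $U'$. Together with the time-$t$ component of $Z$, these subspaces form a configuration for $\mathbf H(t)$. The $n$ profiles add up to

$$\Big(\{\phi'_{U_k}(\tau)\}_k;\ \{nN_j-\phi'_{U^j}(\tau)\}_j;\ \sum_k\phi'_{U_k}(\tau)-\phi'_0(\tau)\Big).$$

This vector lies in the convex set $n\mathcal P$. Integrating over $\tau$ and using (27) proves (26).

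### 3) Three information inequalities

Let $\mathbf X_k$ and $\mathbf Y_j$ denote the $n$-letter input and output, and let $\mathbf s_{-k}$ denote all sources other than $\mathbf s_k$. By (3), $\mathbb E\|\tilde{\mathbf s}-\hat{\mathbf s}_j\|^2=O(1/P)$. The Gaussian maximum-entropy bound gives

$$I(\tilde{\mathbf s};\mathbf Y_j)\ge L\log P-O(1),\qquad I(\tilde{\mathbf s};\mathbf Y_j|\mathbf s_{-k})\ge L\log P-O(1).\tag{28}$$

First, let $q_j$ be the quantized noiseless output at receiver $j$. Given $q_j$, the output $\mathbf Y_j$ is known up to a bounded vector and the channel noise. Thus $I(\tilde{\mathbf s};\mathbf Y_j|q_j)=O(1)$, and (28) gives $I(\tilde{\mathbf s};q_j)\ge L\log P-O(1)$. Combining this with (21), we obtain

$$nN_j-\psi(U^j)\ge L.\tag{29}$$

Second, given $(\mathbf s_{-k},\lfloor\mathbf X_k\rfloor)$, the output $\mathbf Y_1$ is again known up to a bounded vector and the noise. Hence

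$$H(\lfloor\mathbf X_k\rfloor)\ge I(\tilde{\mathbf s};\lfloor\mathbf X_k\rfloor\mid\mathbf s_{-k})\ge L\log P-O(1).$$

Since $K\ge2$, we also have $I(\tilde{\mathbf s};\lfloor\mathbf X_k\rfloor)\le I(\tilde{\mathbf s};\mathbf s_k)\le L\log2$. Therefore

$$\psi(U_k)\ge L.\tag{30}$$

Third, the inputs of different transmitters are independent, so

$$\begin{aligned}
\sum_kH(\lfloor\mathbf X_k\rfloor|\tilde{\mathbf s})-H(\lfloor\mathbf X\rfloor|\tilde{\mathbf s})&\le I(\lfloor\mathbf X\rfloor;\tilde{\mathbf s})\\
&\le I(\mathbf s;\tilde{\mathbf s})=L\log(1+KP).
\end{aligned}$$

This yields

$$\sum_k\psi(U_k)-\psi(0)\le L.\tag{31}$$

### 4) Combining the inequalities

Put $d=L/n$. By (26) and (29)–(31), $\mathcal P$ contains a point with $u_k\ge d$, $v_j\ge d$ and $r\le d$. Consider three operations on a configuration.

- Replace $V_k$ by $0$, and $Z$ by its subspace of vectors with zero $k$th block. This sets $u_k=0$ and does not increase $r$.
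- Replace $I_j$ by $\mathbb C^{N_j}$. This sets $v_j=0$.
- Replace $Z$ by $0$. This sets $r=\sum_ku_k$.

Each operation leaves the remaining entries of the profile unchanged. Apply an operation to every configuration in a convex combination, and mix the result with the original combination. In this way, we lower each $u_k$ to $d$, then lower each $v_j$ to $d$, and finally raise $r$ to $d\le Kd$.

Thus $(d,\dots,d)\in\mathcal P$ for every feasible ratio $d=L/n$, which proves the converse. ∎
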